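\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\initial}{\operatorname{in}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Sparse Determinantal Ideals and an Exchange Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boocher proved that the maximal minors of a matrix of distinct variables and
zeros generate an ideal with a linear resolution, found by pruning the
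Eagon-Northcott complex, and he computed its projective dimension. We give a
short, self-contained proof. The basis elements that survive pruning correspond
to monomials that satisfy an exchange property, and this property implies
exactness by induction on the number of variables. The argument works over
$\mathbb Z$ and does not assume that the Eagon-Northcott complex is acyclic. It
shows at the same time that the nonzero minors are a universal Gr\"obner basis
and that every initial ideal has the same Betti numbers as the ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field or $\mathbb Z$, and let $X=(x_{rj})$ be a $k\times n$ matrix
of variables with $1\le k\le n$. Replacing some of the variables by zero gives a
\defi{sparse generic matrix} $X'$, such as
\begin{equation}\label{matrix}
X'=\begin{pmatrix}0&0&x_3\\ y_1&y_2&y_3\end{pmatrix}.
\end{equation}
We write $T$ for the polynomial ring over $K$ in the remaining variables, and
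$I=I_k(X')\subset T$ for the ideal of maximal minors. Giusti and Merle
\cite{GM} found the codimension of $I$ and decided when it is prime or
Cohen-Macaulay. Its homological invariants were determined by Boocher
\cite[Theorem 1.1]{B}, whose theorem is the subject of this paper.

\begin{thm}[Boocher]\label{main}
Suppose that $I\ne0$ and that $X'$ has no zero column. Then $\reg I=k$ and
$\pdim T/I=n-k+1$. The minimal free resolution of $T/I$ is a quotient of the
Eagon-Northcott complex of $X'$, and is a direct summand of it in each
homological degree. In particular,
\[
\beta_{ij}(T/I)\le\beta_{ij}(K[X]/I_k(X))\quad\text{for all } i,j.
\]
\end{thm}

Two points of wording differ from \cite{B}. The regularity $k$ is ascribed there
to the quotient ring, whose regularity is $k-1$ in the usual convention. Also,
we have spelled out what ``direct summand'' must mean: a splitting that commutes
with the differentials need not exist (Example~\ref{nosplit}).

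The resolution is produced by Boocher's \defi{pruning}. For $i=1,2,\dots$ in
turn, one deletes the zero columns of the $i$th matrix of the complex, along
with the corresponding rows of the next matrix.

\begin{ex}\label{first}
The Eagon-Northcott complex of \eqref{matrix} is
\[
0\to T^2\xrightarrow{\begin{pmatrix}0&y_1\\0&-y_2\\x_3&y_3\end{pmatrix}}T^3
\xrightarrow{\begin{pmatrix}-x_3y_2&-x_3y_1&0\end{pmatrix}}T,
\]
and is not exact at $T^3$. Pruning discards the third minor, then the last row
of the left matrix, and then the first column of that matrix. What is left is
the resolution $0\to T\to T^2\to T$ of $T/(x_3y_1,x_3y_2)$.
\end{ex}

Theorem~\ref{main} follows quickly from the first part of the next theorem. The
two parts are Theorems 4.1 and 1.4 of \cite{B}. In the generic case the
Gr\"obner basis statement is due to Bernstein, Sturmfels and Zelevinsky
\cite{BZ,SZ}.

\begin{thm}\label{prune}
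Let $X'$ be any sparse generic matrix.
\begin{enumerate}
\item Pruning the Eagon-Northcott complex of $X'$ gives a minimal free
resolution of $T/I$.
\item For every term order $<$, the nonzero maximal minors are a Gr\"obner basis
of $I$, and $\beta_{ij}(T/\initial_<I)=\beta_{ij}(T/I)$ for all $i,j$.
\end{enumerate}
\end{thm}

The proof in \cite{B} starts from the acyclicity of the generic Eagon-Northcott
complex \cite{EN}, the Gr\"obner basis theorem of \cite{BZ,SZ}, and the primary
decomposition of the initial ideals in \cite{SZ}. It then needs a separate
induction for the projective dimension. The simplest later treatment that we
know is by Conca, De Negri and Gorla \cite{CDG}. They derive the generic case of
(2) from \cite{EN} by a brief Hilbert series argument. For sparse matrices they
obtain (2), linearity and the projective dimension from multigraded generic
initial ideals, a rigidity theorem for radical Borel fixed ideals, the
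Eagon-Reiner theorem, and the double Cohen-Macaulayness of matroids without
coloops. Their theorem covers all column-graded matrices of linear forms over a
field, but does not describe the maps of the resolution.

Our proof uses none of these results, and it does not pass through the generic
case. In Section~\ref{sec2} we identify the basis elements that survive pruning.
In Section~\ref{sec3} we attach a monomial to each of them, prove an exchange
property for these monomials, and show that the exchange property makes a
certain chain complex exact. In Section~\ref{sec4} we observe that these chain
complexes form the leading part of the pruned complex, which proves both
theorems.

Several ingredients have close relatives in earlier work. For leading terms of
minors, the exchange property is due to Bernstein and Zelevinsky
\cite[Theorem 2]{BZ}. Our monomials are the topes of the coherent tope fields of
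Loho and Smith \cite{LS}. We obtain the exchange property for all of them by
taking a coordinatewise minimum, an idea from tropical convexity \cite{DS};
compare \cite[Proposition 2.3]{LSch}. The leading part of the generic
Eagon-Northcott complex appears in \cite{B}, and VandeBogert \cite{V} described
its monomial labels, taking its exactness from \cite{B}. Relative chain
complexes were used for linear strands of multipartite monomial ideals by
Nematbakhsh \cite{N}. Finally, Lemma~\ref{acyclic} is an algebraic counterpart
of the contractibility of prism complexes of ample sets, which Chepoi and Maat
\cite{CM} prove by a similar induction. Our contribution is the direct route
from the exchange property to the resolution.

\section{The Pruned Complex}\label{sec2}

Let $V$ be the set of variables that occur in $X'$. For $F\subset V$, let $F_r$
be the set of its elements in row $r$.

\begin{defn}
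A \defi{type} is a pair $(J,b)$ with $J\subset\{1,\dots,n\}$, $b\in\mathbb N^k$
and $\sum b_r=|J|$. A \defi{selection} is a set $F\subset V$ with at most one
variable from each column. Its type is $(J,b)$, where $J$ is its set of columns
and $b_r=|F_r|$. A type is \defi{realized} if it is the type of a selection. We
call a type \defi{full} if all $b_r\ge1$, and a subset of $V$ full if it meets
every row.
\end{defn}

We identify a selection with the product of its elements. The Eagon-Northcott
complex $E$ of $X'$ has $E_0=T$. For $i\ge1$, the module $E_i$ has a basis
element $[J,b]$ of degree $|J|$ for each full type with $|J|=k+i-1$. (In divided
power notation, the exponents are the numbers $b_r-1$.) If $|J|=k$, then
$d[J,b]$ is the minor $\Delta_J$ on the columns $J$. If $|J|>k$, then
\begin{equation}\label{EN}
d[J,b]=\sum_{\substack{x_{rj}\in V\\ j\in J,\ b_r\ge2}}
(-1)^{|\{j'\in J\,:\,j'<j\}|}\,x_{rj}\,[J\setminus j,\ b-e_r],
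\end{equation}
where $e_r$ is the $r$th unit vector. We have $d^2=0$ on $E_2$ by expanding a
determinant with a repeated row. On the higher terms, $d^2=0$ because removing
two columns in the two possible orders gives opposite signs.

\begin{prop}\label{survive}
Pruning keeps $[J,b]$ if and only if $(J,b)$ is realized. The discarded basis
elements span a subcomplex $N$ of $E$, and the pruned complex is $P=E/N$.
\end{prop}

\begin{proof}
We use induction on $|J|$. If $|J|=k$, then $\Delta_J$ is a signed sum of the
distinct selections of type $(J,b)$, so it is nonzero exactly when there is one.
If $|J|>k$, then $[J,b]$ is kept exactly when some term of \eqref{EN} has
$(J\setminus j,b-e_r)$ realized. In that case, adding $x_{rj}$ to a selection of
this type realizes $(J,b)$. Conversely, a selection of type $(J,b)$ has two
variables in some row, and removing one of them exhibits such a term. The second
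assertion holds because a discarded column is zero in all rows that were kept.
\end{proof}

\section{Leading Selections}\label{sec3}

Fix a term order $<$ on $T$. A selection is \defi{leading} if it is the largest
selection of its type. Let $\Sigma$ be the set of leading selections. Thus the
full members of $\Sigma$ correspond bijectively to the basis elements of $P$ in
positive homological degree.

Give each $x_{rj}\in V$ a real weight $w_{rj}$ so that $F<G$ implies $w(F)<w(G)$
for selections $F,G$, where $w$ denotes total weight. For a lexicographic order,
distinct powers of $2$ will do, and this one order suffices for
Theorem~\ref{main} and Theorem~\ref{prune}(1). For other orders we use the
standard fact that a term order agrees with a weight on any finite set of
monomials \cite[\S3.1]{HH}.

For $u\in\mathbb R^k$, add $u_r$ to all the weights in row $r$ and collect the
strict winners of the columns:
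\[
W(u)=\{x_{rj}\in V:\ w_{rj}+u_r>w_{sj}+u_s
\text{ for all } x_{sj}\in V \text{ with } s\ne r\}.
\]
The following lemma is the classical duality for assignment problems.

\begin{lemma}\label{potential}
A set $F\subset V$ lies in $\Sigma$ if and only if $F\subset W(u)$ for some $u$.
In particular, $\Sigma$ is a simplicial complex.
\end{lemma}

\begin{proof}
If $F\subset W(u)$, then $F$ is a selection. If $G$ is another selection of the
same type $(J,b)$, then comparing the two in each column gives
$w(F)+b\cdot u>w(G)+b\cdot u$. Hence $F$ is leading.

Conversely, let $F$ be leading and let $\delta>0$. Form a directed graph on the
rows: for each $x_{rj}\in F$ and each $x_{sj}\in V$ with $s\neq r$, draw an arc
$r\to s$ of length $w_{rj}-w_{sj}-\delta$. The arcs of a simple cycle leave
distinct rows, so they come from distinct columns. Making the replacements
$x_{rj}\mapsto x_{sj}$ along the cycle therefore gives another selection of the
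same type, which has smaller weight. So all cycles have positive length if
$\delta$ is small. We may then let $u_s$ be the least length of a walk ending at
$s$, the empty walk included. Each arc gives
$u_s\le u_r+w_{rj}-w_{sj}-\delta$, so $F\subset W(u)$.
\end{proof}

\begin{defn}
A simplicial complex $\Gamma$ with vertices in $V$ has the \defi{exchange
property} if for any two distinct faces $F,G$ there is a row $r$ such that
\[
F_r\ne G_r\quad\text{and}\quad G\cup F_r\in\Gamma .
\]
\end{defn}

This property passes to induced subcomplexes. It also passes to the link of a
vertex $x$, as one sees by applying it to $F\cup\{x\}$ and $G\cup\{x\}$.

\begin{lemma}\label{exchange}
The complex $\Sigma$ has the exchange property.
\end{lemma}

\begin{proof}
Let $F\subset W(u)$ and $G\subset W(v)$ be distinct. Among the rows where they
differ, choose $r$ with $u_r-v_r$ least. Adding a constant to all coordinates of
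$v$ does not change $W(v)$, so we may assume $u_r=v_r$. Let $p$ be the
coordinatewise minimum of $u$ and $v$.

If $p_s=u_s$, then $F_s\subset W(p)$, since passing from $u$ to $p$ fixes the
weights in row $s$ and can only lower the others. Likewise, if $p_s=v_s$, then
$G_s\subset W(p)$. In a row where $F$ and $G$ differ we have $p_s=v_s$. In any
other row $F_s=G_s$, and one of the two cases applies. Hence $G\subset W(p)$.
Since $p_r=u_r$, also $F_r\subset W(p)$.
\end{proof}

To a simplicial complex $\Gamma$ with vertices in $V$ we attach a chain complex
$C(\Gamma)$. Put $C_0(\Gamma)=K$. For $i\ge1$, let $C_i(\Gamma)$ be the free
$K$-module on the full faces with $k+i-1$ vertices, written as exterior
products. For $i\ge2$, the differential $\partial$ is the simplicial boundary
with the faces that are not full omitted. For $i=1$, set
$\partial(x_1\wedge\dots\wedge x_k)=1$ when each $x_r$ is in row $r$. In
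positive degrees this is a relative simplicial chain complex. Moreover
$\partial^2=0$ on $C_2(\Gamma)$, since a full face with $k+1$ vertices has just
two full facets, and they occur with opposite signs.

\begin{lemma}\label{acyclic}
If $\Gamma$ has the exchange property, then $H_i(C(\Gamma))=0$ for $i\ge1$.
\end{lemma}

\begin{proof}
The cycles in $C_1$ are spanned by the differences $F-G$ of two faces, each with
one vertex in every row and ordered by rows. Take $r$ as in the exchange
property. Then $\partial(G\cup F_r)=\pm(G'-G)$, where $G'$ agrees with $F$ in
one more row than $G$ does. Repeating this shows that $F-G$ is a boundary.

For $i\ge2$ we use induction on the number of vertices. If no row contains two
vertices, then $C_i=0$. Otherwise, let $x$ be a vertex in a row $r$ that
contains another vertex. Let $\Gamma'$ be obtained from $\Gamma$ by deleting
$x$, let $\Gamma''$ be obtained by deleting all other vertices of row $r$, and
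let $L\subset\Gamma'$ be the link of $x$. All three have the exchange property
and fewer vertices than $\Gamma$. Write a cycle $z\in C_i(\Gamma)$ as
\[
z=z'+z''+x\wedge y,\qquad
z'\in C_i(\Gamma'),\quad z''\in C_i(\Gamma''),\quad y\in C_{i-1}(L).
\]
The terms of $\partial z=0$ that do not contain $x$ give $\partial z'+y=0$. So
$y$ is a cycle, and by induction $y=\partial c$ with $c\in C_i(L)$. Now
\[
\partial(x\wedge c)\equiv c-x\wedge y\pmod{C_i(\Gamma'')}.
\]
Hence $z+\partial(x\wedge c)$ is the sum of a chain of $\Gamma'$ and a chain of
$\Gamma''$. No full face of $\Gamma'$ contains $x$, while every full face of
$\Gamma''$ does. As $i\geq2$, each of the two chains is therefore a cycle, and
so a boundary by induction.
\end{proof}

\section{Minimal Free Resolution of Sparse Determinantal Ideals}\label{sec4}

For a full leading selection $F$, write $[F]$ for the basis element of $P$ with
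the same type. Write $[\emptyset]$ for the generator of $P_0$. The elements
$m[F]$, with $m$ a monomial, form a $K$-basis of $P$. We call the monomial $mF$
the \defi{label} of $m[F]$.

\begin{proof}[Proof of Theorem~\ref{prune}]
We first compare the labels of $[F]$ and $d[F]$. If $|F|=k$, then $d[F]$ is a
minor with leading term $\pm F$. If $|F|>k$, then each term of $d[F]$ has the
form $\pm x[G]$, where $xG$ is a selection of the same type as $F$. Thus
$xG\le F$, with equality only if $x\in F$ and $G=F\setminus x$. Conversely, if
$x\in F$ and $F\setminus x$ is full, then this term does occur, because
$F\setminus x$ is leading. So $d$ is the sum of a label-preserving map $d^0$ and
a map that lowers labels, where $d^0$ is $T$-linear and
\[
d^0[F]=\pm F[\emptyset]\quad(|F|=k),\qquad
d^0[F]=\sum_{\substack{x\in F\\ F\setminus x\text{ full}}}\pm x\,[F\setminus x]
\quad(|F|>k).
\]

Fix a monomial $\mu$, and let $\Sigma_\mu$ be the subcomplex of $\Sigma$ induced
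on the variables dividing $\mu$. The basis elements with label $\mu$ are
$\mu[\emptyset]$ and the elements $(\mu/F)[F]$ for the full faces $F$ of
$\Sigma_\mu$. Order the variables of each $F$ by columns. Then the signs of
\eqref{EN} are those of the simplicial boundary, and for $|F|=k$ the sign of $F$
in its minor is $\partial F$. Therefore \emph{the part of $(P,d^0)$ with label
$\mu$ is $C(\Sigma_\mu)$}. By Lemmas~\ref{exchange} and \ref{acyclic}, $(P,d^0)$
is exact in positive degrees.

Now let $0\neq y\in P_i$ with $i\ge1$. Let $\mu$ be the largest label in $y$,
and let $y_\mu$ be the part of $y$ with that label. If $d^0y_\mu=0$, then
$y_\mu=d^0c$ for some $c$ with label $\mu$, and all labels in $y-dc$ are smaller
than $\mu$. Since $<$ is a well-ordering, after subtracting finitely many
boundaries we reach either $y=0$ or $d^0y_\mu\ne0$. In the second case $dy\ne0$,
and its part with largest label is $d^0y_\mu$.

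It follows that every cycle of positive degree is a boundary, so $(P,d)$
resolves $T/I$. Taking $i=1$, it also follows that the leading term of every
nonzero $f=dy\in I$ lies in $d^0(P_1)$, the ideal generated by the leading terms
of the minors. So the nonzero minors are a Gr\"obner basis, and $(P,d^0)$
resolves $T/\initial_<I$. The two resolutions have the same graded free modules,
and both are minimal because all their nonzero entries have positive degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The minimal free resolution is $P$, and $P_i$ is generated in degree $k+i-1$ for
$i\ge1$. Hence $\reg I=k$. Since $I\ne0$, there is a full selection. Since no
column is zero, it extends to a selection that uses all $n$ columns. So
$P_{n-k+1}\ne0$, while $P_i=0$ for $i>n-k+1$.

By Proposition~\ref{survive}, $P=E/N$ and each $N_i$ is spanned by part of the
basis of $E_i$. Thus $E_i\cong P_i\oplus N_i$. Finally, for the generic matrix
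every type is realized and nothing is pruned. So the graded ranks of $E$ are the
Betti numbers of $K[X]/I_k(X)$, and the inequality follows.
\end{proof}

\section{Applications and Examples}

Counting the realized full types gives a formula for the Betti numbers.

\begin{cor}\label{betti}
For $i\ge1$, the Betti number $\beta_i(T/I)$ is the sum, over all sets $J$ of
$k+i-1$ columns, of the number of distinct monomials divisible by
$t_1\cdots t_k$ in
\[
\prod_{j\in J}\ \sum_{r\,:\,x_{rj}\in V}t_r\ \in\ \mathbb Z[t_1,\dots,t_k].
\]
\end{cor}

\begin{ex}
Let the stars denote distinct variables in
\[
X'=\begin{pmatrix}0&0&0&0&*&*\\0&0&*&*&0&0\\ {*}&*&*&*&0&0\end{pmatrix}.
\]
A full selection uses a nonempty subset of the last two columns. If it uses $a$
of the first two columns and $c\geq1$ of the middle two, then there are $c$
possibilities for $(b_2,b_3)$ when $a\ge1$, and $c-1$ when $a=0$. So
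\[
\sum_{i\ge1}\beta_iq^{i+2}=(2q+q^2)\bigl(q^2+(2q+q^2)(2q+2q^2)\bigr)
=10q^3+17q^4+10q^5+2q^6,
\]
in agreement with the Betti table in \cite[Example 5.1]{B}.
\end{ex}

The next example shows that the splitting in Theorem~\ref{main} cannot be
strengthened to a splitting of complexes.

\begin{ex}\label{nosplit}
In Example~\ref{first}, the entries of $E_2\to E_1$ generate the prime ideal
$\mathfrak p=(x_3,y_1,y_2,y_3)$, and those of $P_2\to P_1$ generate $(y_1,y_2)$.
Suppose that $E\cong P\oplus Q$ as complexes. After localizing at $\mathfrak p$,
the modules $Q_2$ and $Q_1$ are free of rank one. Then
$\mathfrak pT_{\mathfrak p}$ is generated by $y_1$, $y_2$ and one more element,
which is impossible since it has height four.
\end{ex}

\begin{rmk}
Pruning is also shown in \cite{B} to work for monomial ideals. That statement is
independent of Theorem~\ref{main}, and we recall the reason for completeness.
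Take a multigraded minimal free resolution of the quotient by a monomial ideal,
and set the variables in a set $Z$ to zero. By induction on the homological
degree, pruning keeps exactly the basis elements whose multidegrees avoid $Z$.
Indeed, such an element has a nonzero boundary that avoids $Z$, while the
coefficient of such an element in the boundary of any other basis element lies
in $(Z)$. The pruned complex is thus the sum of the strands of the original
resolution in the multidegrees avoiding $Z$, and so is again a resolution.
\end{rmk}

\subsection{A Question}
Our proof uses that each nonzero entry of $X'$ is a variable of its own, so it
does not recover the full generality of \cite{CDG}.

\begin{question}
Is there an equally direct construction of the minimal free resolution of the
ideal of maximal minors when the entries of each column are arbitrary linear
forms, with different columns involving disjoint sets of variables?
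\end{question}

\begin{thebibliography}{99}

\bibitem{BZ} D.~Bernstein and A.~Zelevinsky, \emph{Combinatorics of maximal
minors}, J. Algebraic Combin. \textbf{2} (1993), 111--121.

\bibitem{B} A.~Boocher, \emph{Free resolutions and sparse determinantal ideals},
Math. Res. Lett. \textbf{19} (2012), 805--821; arXiv:1111.0279.

\bibitem{CM} V.~Chepoi and M.~Maat, \emph{Ample sets in Cartesian products},
arXiv:2607.04014.

\bibitem{CDG} A.~Conca, E.~De Negri and E.~Gorla, \emph{Universal Gr\"obner
bases for maximal minors}, Int. Math. Res. Not. (2015), no.~11, 3245--3262;
arXiv:1302.4461.

\bibitem{DS} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math.
\textbf{9} (2004), 1--27.

\bibitem{EN} J.~A.~Eagon and D.~G.~Northcott, \emph{Ideals defined by matrices
and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A
\textbf{269} (1962), 188--204.

\bibitem{GM} M.~Giusti and M.~Merle, \emph{Singularit\'es isol\'ees et sections
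planes de vari\'et\'es d\'eterminantielles II}, Algebraic Geometry (La R\'abida,
1981), Lecture Notes in Math. 961, Springer, 1982, 103--118.

\bibitem{HH} J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Graduate Texts in
Mathematics 260, Springer, 2011.

\bibitem{LSch} G.~Loho and M.~Schymura, \emph{Tropical Ehrhart theory and
tropical volume}, arXiv:1908.07893.

\bibitem{LS} G.~Loho and B.~Smith, \emph{Matching fields and lattice points of
simplices}, arXiv:1804.01595.

\bibitem{N} A.~Nematbakhsh, \emph{Linear strands of edge ideals of multipartite
uniform clutters}, arXiv:1805.11432.

\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their
leading terms}, Adv. Math. \textbf{98} (1993), 65--112.

\bibitem{V} K.~VandeBogert, \emph{Linear strands supported on regular CW
complexes}, arXiv:2102.01114.

\end{thebibliography}

\end{document}
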